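# A Short Proof of the Bijection between Pentaform Games and Traditional Games

Claude

*Autonomous unpublished manuscript*

*Keywords:* extensive-form game, pentaform, out-tree. *Classifications:* JEL C73, MSC 91A70.

**Abstract.** Streufert 2024 constructs a bijection between traditional extensive-form games and pentaform games with information-set situations. This paper gives a self-contained proof of that theorem from two short lemmas. The first obtains both directions of a characterization of out-trees from one recursion for counting walks. The second puts the two specifications into a common form, in which their axioms can be matched by equivalences. The operators and the generality of the theorem are unchanged. In particular, infinite horizons and arbitrary action sets are allowed.

## 1. Introduction

### 1.1. Main result and new argument

An extensive form can be recorded as a table with one row for each edge of its tree. The row $\langle i,j,w,a,y\rangle$ says that player $i$, in situation $j$, can move from node $w$ to node $y$ by taking action $a$. Streufert 2024 calls such a table a "pentaform" when it obeys eight axioms. His main result (Theorem 5.4 there) is a bijection between traditional games and those pentaform games in which each situation equals its own information set.

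This paper reproves that result as Theorem 4.3. The argument concerns tables of the form
$$Q=\{\,\langle \iota(w),\sigma(w),w,\alpha(w,y),y\rangle \mid \langle w,y\rangle\in E\,\}, \tag{1}$$
where $E$ is any set of couples and $\iota$, $\sigma$, and $\alpha$ are any functions with the appropriate domains. Every traditional game yields such a table, and every pentaform is one. The ingredients of (1) can be read back from the columns before any game axiom is imposed. It then remains only to see that the two lists of axioms say the same thing about those ingredients.

### 1.2. Motivation

The bijection is what carries results about pentaforms, such as the dynamic-programming theorems of Streufert 2023, over to ordinary games. So it is useful to have a proof that can be checked quickly.

The only earlier proof known to the present author is Streufert's. It shows separately that each operator takes games to games (Lemmas D.1 and D.2 there) and that each composition is an identity (Lemmas D.3 and D.4). These four lemmas contain 55 claims, and they rest on three propositions and six further lemmas. The proof here has two lemmas and a two-paragraph conclusion, and it uses no outside results. Apart from style, the saving has three sources.

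(a) Both operators are handled by the single form (1). Thus each pairing of axioms is checked once, as an equivalence.

(b) The identities $\mathsf{TP}=\mathrm{id}$ and $\mathsf{PT}=\mathrm{id}$ come from the same reading of (1). Further, information sets appear as the level sets of $\sigma$, so no preliminary results on partitions, slices, or compositions of projections are needed.

(c) One counting identity gives both directions of the tree characterization. It replaces the separate arguments about returning to the root, comparing two walks, and showing that depth is unique.

The same argument also yields the companion results in Streufert's Section 5, namely his Theorems 5.2 and 5.3 and Propositions 5.5 and 5.6.

### 1.3. Background

The definitions, the operators, the theorem, and the pairing of the axioms are all due to Streufert 2024. Equation (1) is his formula for the operator $\mathsf P$, with an arbitrary function in the situation column. His Lemma D.4 also regards a pentaform as a function of its edges. The contribution here is only the shorter proof. Traditional games descend from Kuhn 1953, and Kline and Luckraz 2016 gives an earlier equivalence between two specifications of extensive forms.

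The ingredients are classical. The statement of Lemma 3.2 combines Lemmas A.1 and A.2 of Streufert 2024. Describing a game tree by a predecessor function goes back at least to Gale and Stewart 1953, and Grinberg 2023, Theorem 5.6.5, collects similar characterizations of finite out-trees. The counting identity is the familiar last-edge recursion behind powers of an adjacency matrix. Finally, recovering a table from its projections by means of functional dependencies is the idea of lossless decomposition in database theory (Heath 1971).

### 1.4. Organization

Section 2 gives an example. Section 3 defines pentaform games, and Section 4 defines traditional games and states the bijection. Appendices A and B contain the proofs for Sections 3 and 4.

## 2. Initial Intuition

Consider the following table, in which Bob moves without seeing Ann's move.

| $i$ | $j$ | $w$ | $a$ | $y$ |
|---|---|---|---|---|
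| Ann | early | 0 | h | 1 |
| Ann | early | 0 | t | 2 |
| Bob | late | 1 | h | 3 |
| Bob | late | 1 | t | 4 |
| Bob | late | 2 | h | 5 |
| Bob | late | 2 | t | 6 |

The table has the form (1). Columns $w$ and $y$ give the edge set $E$, and the other columns give $\iota$, $\sigma$, and $\alpha$. The level sets of $\sigma$ are the information sets $\{0\}$ and $\{1,2\}$.

Now delete the last row. In pentaform terms, the node/action couples of situation "late" no longer form a rectangle. In traditional terms, nodes 1 and 2 no longer have the same feasible actions. Alternatively, replace Bob by a third player in the last two rows. Then one situation has two players, and so does one information set. In each case the table keeps the form (1), and the two specifications fail together. Lemma 4.2 shows that this always happens.

## 3. Pentaform Games

### 3.1. Conventions and projections

A function is identified with its graph, and the cells of a partition are nonempty. For a set $E$ of couples, $\pi_1E$ and $\pi_2E$ are its two projections and $E^{-1}$ is its converse.

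Let $Q$ be a set of quintuples $\langle i,j,w,a,y\rangle$, called *rows*. Write $I,J,W,A,Y$ for the sets of entries in its five columns. Projections onto several columns are indicated by subscripts, in the order listed. For example, $\pi_{JI}(Q)$ is the set of couples $\langle j,i\rangle$ occurring in a row of $Q$.

For $j\in J$, let $Q_j$ be the set of rows with situation $j$, and let $W_j=\pi_W(Q_j)$. Say that $Q$ has *information-set situations* iff $W_j=j$ for every $j\in J$.

### 3.2. Pentaforms

**Definition 3.1 (Pentaform).** A quintuple set $Q$ is a *pentaform* iff it satisfies the following.

- [Pij] $\pi_{JI}(Q)$ is a function.
- [Pjw] $\pi_{WJ}(Q)$ is a function.
- [Pwa] For each $j\in J$, $\pi_{WA}(Q_j)$ is a Cartesian product.
- [Pway] Two rows with the same $w$ and the same $a$ have the same $y$.
- [Pwy] $p=\pi_{YW}(Q)$ is a function.
- [Pay] $\pi_{YA}(Q)$ is a function.
- [Py] For each $y\in Y$, some iterate $p^m(y)$ with $m\ge1$ is defined and lies outside $Y$.
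- [Pr] $W\setminus Y$ is a singleton.

### 3.3. Out-trees

A *directed graph* is a couple $(X,E)$ with $E\subseteq X^2$. A *walk* from $x_0$ to $x_m$ is a sequence $\langle x_0,\dots,x_m\rangle$ in $X$, with $m\ge0$, whose consecutive couples belong to $E$. A node $r$ is a *root* iff every node is reached from $r$ by exactly one walk. An *out-tree* is a directed graph with a root, and it is *nontrivial* iff it has at least two nodes.

**Lemma 3.2.** *Let $(X,E)$ be a directed graph, and put $W=\pi_1E$, $Y=\pi_2E$, and $p=E^{-1}$. Then $(X,E)$ is a nontrivial out-tree iff*

*(a) $X=W\cup Y$,*

*(b) $p$ is a function,*

*(c) for each $y\in Y$, some iterate $p^m(y)$ with $m\ge1$ is defined and lies outside $Y$, and*

*(d) $W\setminus Y$ is a singleton.*

*In that case the only root is the member of $W\setminus Y$.* (Proof A.1.)

When $E=\pi_{WY}(Q)$, conditions (b)–(d) are [Pwy], [Py], and [Pr]. Thus each pentaform has the nontrivial out-tree $(W\cup Y,\pi_{WY}(Q))$.

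A *run* of a nontrivial out-tree is the node set of either a walk from the root to a node in $\pi_2E\setminus\pi_1E$, or an infinite walk from the root. Let $\mathcal Z$ be the collection of runs.

### 3.4. Pentaform games

**Definition 3.3 (Pentaform Game).** A couple $(Q,u)$ is a *pentaform game* iff $Q$ is a pentaform and $u=\langle u_i\rangle_{i\in I}$ is a family of functions $u_i:\mathcal Z\to[-\infty,\infty]$, where $\mathcal Z$ comes from the out-tree of $Q$.

## 4. Equivalence with Traditional Games

### 4.1. Definition of traditional games

For a function $\alpha$ with domain $E$, write $F(w)=\{\alpha(w,y)\mid\langle w,y\rangle\in E\}$ for the set of actions feasible at $w\in\pi_1E$.

**Definition 4.1 (Traditional Game).** A tuple $(X,E,\mathcal H,\alpha,\iota,u)$ is a *traditional game* iff it satisfies the following.

- [T1] $(X,E)$ is a nontrivial out-tree.
- [T2] $\mathcal H$ is a partition of $\pi_1E$.
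- [T3] $\alpha$ is a function with domain $E$, and $\alpha(w,y_1)=\alpha(w,y_2)$ implies $y_1=y_2$.
- [T4] $F$ is constant on each cell of $\mathcal H$.
- [T5] $\iota$ is a function with domain $\pi_1E$, and it is constant on each cell of $\mathcal H$.
- [T6] $u$ is a family of functions $u_i:\mathcal Z\to[-\infty,\infty]$ indexed by the range of $\iota$, where $\mathcal Z$ comes from $(X,E)$.

Streufert 2024 calls the constancy in [T4] and [T5] "measurability".

### 4.2. The two operators

Let $H_w$ denote the cell of $\mathcal H$ containing $w$. For a traditional game, define
$$\mathsf P(X,E,\mathcal H,\alpha,\iota,u)=\bigl(\{\langle\iota(w),H_w,w,\alpha(w,y),y\rangle\mid\langle w,y\rangle\in E\},\ u\bigr). \tag{2}$$
In the other direction, define
$$\mathsf T(Q,u)=\bigl(W\cup Y,\ \pi_{WY}(Q),\ \{W_j\mid j\in J\},\ \alpha_Q,\ \pi_{WI}(Q),\ u\bigr), \tag{3}$$
where $\alpha_Q=\{\langle\langle w,y\rangle,a\rangle\mid\langle w,y,a\rangle\in\pi_{WYA}(Q)\}$. Formula (3) is meaningful for every quintuple set $Q$, and the next lemma uses it in that generality.

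**Lemma 4.2.** *Let $E$ be a set of couples, let $\alpha$ be a function with domain $E$, and let $\sigma$ and $\iota$ be functions with domain $\pi_1E$. Define $Q$ by (1), put $X=\pi_1E\cup\pi_2E$, and let $\mathcal H$ be the partition of $\pi_1E$ into the nonempty level sets of $\sigma$. Then the following hold for any $u$.*

*(a) $\mathsf T(Q,u)=(X,E,\mathcal H,\alpha,\iota,u)$.*

*(b) $Q$ has information-set situations iff $\sigma(w)=H_w$ for all $w\in\pi_1E$.*

*(c) $(Q,u)$ is a pentaform game iff $(X,E,\mathcal H,\alpha,\iota,u)$ is a traditional game.* (Proof B.1.)

### 4.3. Bijection

**Theorem 4.3 (Streufert 2024, Theorem 5.4).** *The operator $\mathsf P$ maps the traditional games bijectively onto the pentaform games with information-set situations, and $\mathsf T$, restricted to the latter games, is its inverse. Moreover, $\mathsf T(Q,u)$ is a traditional game for every pentaform game $(Q,u)$.* (Proof B.2.)

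### 4.4. Derivative entities

A pentaform game $(Q,u)$ and its image $\mathsf T(Q,u)$ have the same out-tree by (3). So they agree on everything defined from that tree: the root, decision nodes, successor nodes, predecessor function, precedence orders, and runs.

Proof B.2 puts $Q$ in the form (1). From this, $\alpha$ has range $A$, $\iota$ has range $I$, and $a\in F(w)$ iff $\langle w,a\rangle\in\pi_{WA}(Q)$. Also, (3) gives $\mathcal H=J$ when $Q$ has information-set situations. By Theorem 4.3, all of this applies equally to a traditional game and its image under $\mathsf P$. Together with (3), these are Propositions 5.5 and 5.6 of Streufert 2024.

## Appendix A. For Out-Trees (Section 3)

**Proof A.1 (for Lemma 3.2).** Given $r\in X$, let $n(x)\in\{0,1,2,\dots,\infty\}$ be the number of walks from $r$ to $x$. Thus $r$ is a root iff $n\equiv1$. Apart from $\langle r\rangle$, each walk from $r$ to $x$ arises in exactly one way by appending $x$ to a walk from $r$ to some $w$ with $\langle w,x\rangle\in E$. Hence
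$$n(x)=\mathbf 1_{\{x=r\}}+\sum_{w:\,\langle w,x\rangle\in E}n(w), \tag{4}$$
where an infinite sum means the supremum of its finite subsums.

*Forward direction.* Let $r$ be a root of a nontrivial out-tree. With $n\equiv1$, equation (4) says that no edge enters $r$ and that exactly one edge enters each other node. This gives (b) and $Y=X\setminus\{r\}$. For $y\in Y$, the walk from $r$ to $y$ has $m\ge1$ edges, and reading it backward gives $p^m(y)=r\notin Y$. This is (c). By nontriviality there is at least one such walk, and its first edge shows $r\in W$. Hence $X=W\cup Y$ and $W\setminus Y=\{r\}$. This gives (a), (d), and the lemma's last sentence.

*Reverse direction.* Assume (a)–(d), and let $W\setminus Y=\{r\}$. Then $X=\{r\}\cup Y$, and (4) reduces to
$$n(r)=1\qquad\text{and}\qquad n(y)=n(p(y))\ \text{ for }y\in Y.$$
For $y\in Y$, the iterate $p^m(y)$ in (c) is a value of $p$, so it lies in $W\setminus Y$ and equals $r$. Thus $n(y)=n(p(y))=\dots=n(r)=1$, and $r$ is a root. Finally, $r\in W$ begins an edge, whose other end lies in $Y$ and so differs from $r$. Hence the out-tree is nontrivial. $\square$

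## Appendix B. For Equivalence (Section 4)

**Proof B.1 (for Lemma 4.2).** Each $w\in\pi_1E$ begins an edge, and so appears in a row. Therefore the columns of (1) give
$$W=\pi_1E,\quad Y=\pi_2E,\quad \pi_{WY}(Q)=E,\quad \pi_{WJ}(Q)=\sigma,\quad \pi_{WI}(Q)=\iota,\quad \alpha_Q=\alpha.$$
They also show that $J$ is the range of $\sigma$ and that $W_j=\sigma^{-1}(j)$. Substituting into (3) proves (a). Part (b) follows because $W_{\sigma(w)}=H_w$ and $\sigma$ maps onto $J$.

For (c), note that [Pjw] and [T2] hold by construction. Also [Pwy] implies [Pay], since a row ending in $y$ then has the action $\alpha(p(y),y)$. The other axioms on the two forms match as follows.

*Claim 1: [Pwy], [Py], and [Pr] together are equivalent to [T1].* This is Lemma 3.2, whose condition (a) holds by the choice of $X$.

*Claim 2: [Pway] is equivalent to [T3].* Each says that two edges with the same initial node and the same action have the same final node.

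*Claim 3: [Pwa] is equivalent to [T4].* By (1), $\pi_{WA}(Q_j)=\bigcup_{w\in W_j}\{w\}\times F(w)$. If $F$ is constant on $W_j$, this set is a product. Conversely, suppose it equals $B\times C$. Each $w\in W_j$ has $F(w)\neq\varnothing$, so $w\in B$ and hence $F(w)=C$.

*Claim 4: [Pij] is equivalent to [T5].* By (1), $\pi_{JI}(Q)=\{\langle\sigma(w),\iota(w)\rangle\mid w\in W\}$. This is a function iff $\iota$ is constant on each level set of $\sigma$.

*Conclusion.* Thus $Q$ is a pentaform iff [T1]–[T5] hold. In that case Definition 3.3 and [T6] impose the same requirement on $u$, because the two out-trees coincide and $I$ is the range of $\iota$. $\square$

**Proof B.2 (for Theorem 4.3).** First take a traditional game $G=(X,E,\mathcal H,\alpha,\iota,u)$. The quintuple set in (2) has the form (1) with $\sigma(w)=H_w$. The nonempty level sets of this $\sigma$ are the cells of $\mathcal H$, and $X=\pi_1E\cup\pi_2E$ by Lemma 3.2(a). So the tuple in Lemma 4.2 is $G$ itself. Hence $\mathsf{TP}(G)=G$ by part (a), and $\mathsf P(G)$ is a pentaform game with information-set situations by parts (b) and (c).

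Second take any pentaform game $(Q,u)$, and put $E=\pi_{WY}(Q)$. In a row of $Q$, the node $w$ determines $j$ by [Pjw], and hence determines $i$ by [Pij]. The edge $\langle w,y\rangle$ determines $a$ by [Pay]. Writing $j=\sigma(w)$, $i=\iota(w)$, and $a=\alpha(w,y)$ therefore defines $\sigma$ and $\iota$ on $\pi_1E$, and $\alpha$ on $E$. Since every edge comes from a row, $Q$ satisfies (1). By Lemma 4.2(a) and (c), $\mathsf T(Q,u)$ is the traditional game $(X,E,\mathcal H,\alpha,\iota,u)$ of that lemma. If $Q$ has information-set situations, part (b) lets us replace $\sigma(w)$ by $H_w$ in (1), and then (2) gives $\mathsf{PT}(Q,u)=(Q,u)$. $\square$
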